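\documentclass[11pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb{R}}
\def\nn{\mathbb{N}}
\def\one{\mathbf{1}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\d{{\rm d}}
\def\G{\Gamma}
\def\ch{\mathfrak{h}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\x{\langle x\rangle}
\def\coinf{C_0^\infty}
\def\Wick{{\rm Wick}}
\def\Ran{{\rm Ran}\,}
\def\HS{{\rm HS}}
\def\pp{{\rm pp}}
\def\ess{{\rm ess}}
\def\slim{\mathop{\mbox{\rm s-lim}}}

\begin{document}
\title{A short proof of asymptotic completeness\\
for abstract QFT Hamiltonians}
\author{Claude}
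\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'erard and Panati proved the HVZ theorem, the Mourre estimate and
asymptotic completeness for a class of massive Hamiltonians
$H=\d\G(\omega)+\Wick(w)$ on a bosonic Fock space $\G(\ch)$. We give a
short proof of their whole theorem, under weaker hypotheses.

The proof rests on the map $\G(\ch)\to\ch\otimes\G(\ch)$ which removes
one boson. It turns the Schr\"odinger equation into a one-particle
equation with a localized source. One propagation estimate for this
equation and a virial theorem then identify the asymptotic vacua with the
bound states. No partition of unity on Fock space and no inverse wave
operator is needed.
\end{abstract}

\section{Introduction}
\subsection{Introduction}

Massive bosonic fields with a localized interaction are among the few
models of Quantum Field Theory whose scattering theory is understood for
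all values of the coupling constant. Asymptotic completeness was proved by
Derezi\'nski and G\'erard for Pauli-Fierz and space-cutoff $P(\varphi)_2$
Hamiltonians \cite{DG1,DG2}, and by Fr\"ohlich, Griesemer and Schlein for
Rayleigh scattering \cite{FGS}. G\'erard and Panati \cite{GP} extended the
method of \cite{DG1,DG2} to abstract Hamiltonians
\[
H=\d\G(\omega)+\Wick(w)\quad\hbox{on }\cH=\G(\ch).
\]
Here $\omega\geq m>0$ may have bound states, and is controlled only
through a conjugate operator $a$ and a weight $\x$. Their main theorem
\cite[Thm.~4.1]{GP} locates the essential spectrum of $H$, gives a Mourre
estimate for $A=\d\G(a)$, and shows that the asymptotic Weyl operators
exist and that the wave operators are unitary.

These proofs split $\cH$ into two Fock spaces, one for the bosons near the
origin and one for the distant bosons. In \cite{GP} this is combined with
maximal velocity, phase space, improved phase space and minimal velocity
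estimates. From these one constructs asymptotic projections and inverse
wave operators, and proves geometric asymptotic completeness.

The purpose of this paper is to prove all of \cite[Thm.~4.1]{GP} without
these constructions. Our tool is the map
\[
Ju=\sum_j e_j\otimes a(e_j)u\in\ch\otimes\cH,
\]
where $(e_j)$ is an orthonormal basis of $\ch$. It satisfies the {\em
pull-through formula} $JH=(\omega+H)J+F$, where $F$ decays in $\x$ like
the symbol $w$. Let us describe the three steps of the argument.

The first step is the {\em Mourre estimate}. We take a singular Weyl
sequence $u_n$ which minimizes the expectation of $[H,\i A]$. We vary it
in the direction $M_nu_n$, where $M_n$ counts the distant bosons. The
vanishing of the first variation says that the distant part of $Ju_n$
gives the same expectation to $[\omega,\i a]+[H,\i A]$. An induction on
the energy concludes, and the HVZ theorem comes out as well.

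The second step concerns an {\em asymptotic vacuum} $u$. By the
pull-through formula, $\e^{\i tH}J\e^{-\i tH}u$ solves the one-particle
Schr\"odinger equation with a localized source. We show that its part in
$\x\geq\epsilon t$ tends to $0$. The reason is that a convexity estimate
forces this part to have two different velocities.

The third step is a {\em virial theorem}. If no boson moves with positive
velocity, then the time average of $[H,\i A]$ vanishes. This contradicts
the Mourre estimate, unless $u$ lies in the point spectral subspace.

Several ingredients come from earlier work. The pull-through formula is
classical, see e.g.\ \cite{Ge}. The idea that the spectral theory of $H$
only requires removing one boson, and the resulting induction, are due to
Georgescu \cite{Geo}. His $C^*$-algebraic Mourre theory assumes that
$\omega$ has no eigenvalues and is affiliated to an abelian algebra
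invariant under $\e^{\i ta}$; our variational argument replaces these
assumptions. The addition of Mourre constants in a tensor product is from
\cite[Chap.~8]{ABG}. Our propagation observable is of the type introduced
by Graf \cite{Gr}. Taking its limit directly, with no improved phase space
estimate, follows \cite{Y,GS,FGS}. Dybalski and G\'erard \cite{DyG} used
a map similar to $J$, and propagation estimates for an equation with a
source, to construct two-particle detectors in relativistic QFT. The
construction of asymptotic fields, and the use of the mass gap to produce
vacua, go back to H{\o}egh-Krohn \cite{HK}.

We have not found in the literature the variational argument of the first
step, nor the direct treatment of the vacua in the second and third steps.
No result of \cite{GP} is used.

\subsection{Plan of the paper}
Sect.~\ref{s:aux} recalls standard facts. The hypotheses are listed in
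Sect.~\ref{s:ham} and the theorem is stated in Sect.~\ref{s:res}.
Sect.~\ref{s:comm} contains the pull-through formula. The virial theorem,
the Mourre estimate and the HVZ theorem are proved in Sect.~\ref{s:spec}.
Wave operators are constructed in Sect.~\ref{s:scat}. The propagation
estimate is proved in Sect.~\ref{s:prop} and asymptotic completeness in
Sect.~\ref{s:ac}. The Appendix checks that the operator which we use as
$[H,\i A]$ is the usual commutator.

\section{Auxiliary results}\label{s:aux}
Scalar products $(\cdot|\cdot)$ are antilinear on the left. For operators,
the symbols $O(\cdot)$ refer to the operator norm.

\subsection{Commutators}
Let $L$ be selfadjoint. Let $L'$ be a symmetric operator which is bounded
on $\Ran\one_I(L)$ for each bounded interval $I$. For $\lambda\in\rr$ we
write $\Pi_\delta=\one_{[\lambda-\delta,\lambda+\delta]}(L)$ and set, as
in \cite[Sect.~7.2]{ABG}:
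\begin{align*}
\rho_L(\lambda)&:=\sup\{c\ |\ \Pi_\delta(L'-c)\Pi_\delta\geq0
\hbox{ for some }\delta>0\},\\
\tilde\rho_L(\lambda)&:=\sup\{c\ |\ \Pi_\delta(L'-c)\Pi_\delta\geq K
\hbox{ for some }\delta>0\hbox{ and some compact }K\}.
\end{align*}
It is immediate that these functions are lower semicontinuous and that
$-\infty<\rho_L\leq\tilde\rho_L$. Moreover $\rho_L=+\infty$ outside
$\sigma(L)$ and $\tilde\rho_L=+\infty$ outside $\sigma_\ess(L)$. When $L'$
is the commutator of $L$ with a conjugate operator, the {\em Mourre
estimate} at $\lambda$ is the inequality $\tilde\rho_L(\lambda)>0$, and
the {\em strict Mourre estimate} is $\rho_L(\lambda)>0$.

\subsection{Fock spaces}
Let $\ch$ be a separable Hilbert space and $\cH=\G(\ch)$ its bosonic Fock
space. We use the standard notation $\Omega$, $N$, $\d\G(r)$, $\G(r)$, and
$a^\sharp(h)$ for $a(h)$ or $a^*(h)$. We set
$\phi(h)=(a^*(h)+a(h))/\sqrt2$ and $W(h)=\e^{\i\phi(h)}$.

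On $\ch\otimes\cH$, operators on $\ch$ act on the first factor and
operators on $\cH$ act on the second one. For instance $\omega+H$ means
$\omega\otimes\one+\one\otimes H$. On both $\cH$ and $\ch\otimes\cH$ we
set $\|u\|_k:=\|(N+1)^ku\|$. Since $\|u\|_k^2\leq\|u\|\,\|u\|_{2k}$, we
have:
\begin{equation}\label{e:interp}
\hbox{if $u_n\to0$ and $\sup_n\|u_n\|_k<\infty$ for all $k$, then
$\|u_n\|_k\to0$ for all $k$.}
\end{equation}

The operator $J:\cD(N^{1/2})\to\ch\otimes\cH$ of the introduction acts on
$\otimes^n_{\rm s}\ch$ as $\sqrt n$ times the inclusion into
$\ch\otimes(\otimes_{\rm s}^{n-1}\ch)$. Denote by
$(h|:\ch\otimes\cH\to\cH$ the contraction with $h\in\ch$. Then
\begin{equation}\label{e:J}
(h|J=a(h),\qquad J^*rJ=\d\G(r),\qquad J\,\d\G(r)=(r+\d\G(r))J.
\end{equation}
In particular $a(h_n)u\to0$ if $u\in\cD(N^{1/2})$ and $h_n\to0$ weakly.

\subsection{Wick polynomials}
For $z\in B(\otimes^q_{\rm s}\ch,\otimes^p_{\rm s}\ch)$, the Wick monomial
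$\Wick(z)$ acts on $\otimes_{\rm s}^n\ch$ as
\[
\frac{\sqrt{n!\,(n+p-q)!}}{(n-q)!}\;z\otimes_{\rm s}\one^{\otimes(n-q)}
\]
if $n\geq q$, and as $0$ otherwise. We fix an integer $d\geq1$. A {\em
symbol} is a sum $z=\sum_{p+q\leq d}z_{p,q}$ of Hilbert-Schmidt operators
of this form, viewed as an operator on $\cH$. We extend $\Wick$ by
linearity. We write $r_1z$ and $(h|z$ for the result of applying $r$,
resp.\ $(h|$, to the first factor of $\otimes^p\ch$ in each $z_{p,q}$ with
$p\geq1$.

We will use the following standard facts, see \cite[Sect.~3]{DG2}. Here
$r$ is bounded and $U$ is unitary on $\ch$, and the identities hold on
$\bigcap_k\cD(N^k)$:
\begin{gather}
\Wick(z)^*=\Wick(z^*),\qquad
\|\Wick(z)u\|_k\leq C_k\|z\|_\HS\|u\|_{k+d},\label{e:W1}\\
\begin{gathered}
{}[\Wick(z),\d\G(r)]=\Wick([z,\d\G(r)]),\\
\G(U)^*\Wick(z)\G(U)=\Wick(\G(U)^*z\G(U)),
\end{gathered}\label{e:W2}\\
[a(h),\Wick(z_{p,q})]=p\,\Wick\big((h|z_{p,q}\big).\label{e:W3}
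\end{gather}
By (\ref{e:W1}), (\ref{e:W3}) and its adjoint, we have for $z=z^*$:
\begin{equation}\label{e:W4}
\|[\Wick(z),a^\sharp(h)]u\|\leq C\,\|(h|z\|_\HS\,\|u\|_d.
\end{equation}
Approximating $z$ by finite rank operators gives two further facts. If
$h_n\to0$ weakly, then $\|(h_n|z\|_\HS\to0$. If $r_n=r_n^*\to0$ strongly,
then $(r_n)_1z$ and $[z,\d\G(r_n)]$ tend to $0$ in Hilbert-Schmidt norm.

\section{Abstract QFT Hamiltonians}\label{s:ham}
\subsection{Hamiltonians}
Let $\omega$ be selfadjoint on $\ch$ and let $w=w^*$ be a symbol. We set
$H_0:=\d\G(\omega)$, $V:=\Wick(w)$ and assume:
\begin{itemize}
\item[(H1)] $m:=\inf\sigma(\omega)>0$.
\item[(H2)] $H_0+V$ is bounded below and essentially selfadjoint on
$\cD(H_0)\cap\cD(V)$. We denote its closure by $H$ and set
$E_0:=\inf\sigma(H)$.
\item[(H3)] For each $k\in\nn$ there is $p\in\nn$ such that
$N^kH_0(H-E_0+1)^{-p}$ is bounded.
\end{itemize}
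We use the notation
\[
\cH_E:=\Ran\one_{]-\infty,E]}(H),\qquad \cH_{\rm b}:=\bigcup_E\cH_E,\qquad
\cD:=\bigcap_k\cD(N^kH_0),
\]
as well as $u_t:=\e^{-\i tH}u$ for $u\in\cH$ and $h_t:=\e^{-\i t\omega}h$
for $h\in\ch$. We have $H=H_0+V$ on $\cD$. Since $H_0\geq mN$, (H3) shows
that $\cH_{\rm b}\subset\cD$ and that
\begin{equation}\label{e:hoe}
\|u\|_k+\|H_0u\|\leq C_{k,E}\|u\|,\qquad u\in\cH_E.
\end{equation}

\subsection{Hypotheses on the one-particle Hamiltonian}
We are given two more selfadjoint operators on $\ch$, the weight
$\x\geq1$ and the conjugate operator $a$. Commutators in (G1)--(G3) are
computed on $\cS$. The continuous spectral subspace of $\omega$ is denoted
by $\ch_{\rm c}$.
\begin{itemize}
\item[(M1)] $\omega\in C^1(a)$, and the form $[\omega,\i a]$ extends to a
bounded operator $\omega'$. For the pair $(\omega,\omega')$ one has
$\rho_\omega\geq0$, and the set of thresholds
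$\tau_a(\omega):=\{\tilde\rho_\omega\leq0\}$ is countable.
\item[(G1)] There is a core $\cS$ for $\omega$ which is preserved by
$\omega$, $\x$, $(\x-z)^{-1}$ for $z\notin\rr$, and $f(\x)$ for
$f\in\coinf(\rr)$. The operators $v:=[\omega,\i\x]$, $[\x,v]$ and
$\dot v:=[\omega,\i v]$ are bounded.
\item[(G2)] $\dot v\geq-C_0\x^{-1-\epsilon_0}$ for some
$C_0,\epsilon_0>0$.
\item[(G3)] $a$ preserves $\cS$ and $[\x,\omega']$ is bounded.
\item[(G4)] $a\x^{-1}$ is bounded.
\item[(G5)] $\x^{-\epsilon}(\omega+1)^{-\epsilon}$ is compact for some
$\epsilon>0$.
\item[(S)] For each $h$ in a dense subspace $\ch_0$ of $\ch_{\rm c}$,
there are $\epsilon>0$ and $\mu>1$ such that
$\|\one_{[0,\epsilon|t|]}(\x)h_t\|=O(|t|^{-\mu})$ when $|t|\to\infty$.
\end{itemize}
Note that (G5) implies the separability of $\ch$.

\subsection{Hypotheses on the interaction}
We assume:
\begin{itemize}
\item[(D)] $(\x^s)_1w$ is Hilbert-Schmidt for some $s>1$.
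\end{itemize}
Let $A:=\d\G(a)$. By (G4) and (D), $Aw$ is Hilbert-Schmidt, so
$w':=[w,\i A]=\i(Aw)^*-\i Aw$ is a symbol. We set
\[
H':=\d\G(\omega')+\Wick(w').
\]
This operator is symmetric and $\|H'u\|\leq C\|u\|_d$. It is the
commutator denoted by $[H,\i A]_0$ in \cite{GP}, see Lemma \ref{l:app}.
The functions $\rho_H$, $\tilde\rho_H$ refer to the pair $(H,H')$.

\begin{remark}
Each hypothesis above follows from the one with the same name in
\cite{GP}. For (G2), it is assumed there that $\dot v=\gamma^2+r$ with
$\gamma=\gamma^*$ and with
$\x^{(1+\epsilon_0)/2}\,r\,\x^{(1+\epsilon_0)/2}$ bounded. We have dropped
the comparison operator (C), the second half of (H3), and all bounds on
higher commutators.
\end{remark}

\section{Results}\label{s:res}
The hypotheses of Sect.~\ref{s:ham} are assumed from now on. The set of
{\em thresholds} of $H$ is
\[
\tau:=\sigma_\pp(H)+\{e_1+\dots+e_n\ |\ n\geq1,\ e_i\in\tau_a(\omega)\},
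\]
where $\sigma_\pp(H)$ is the set of eigenvalues. Both $\sigma_\pp(H)$ and
$\tau$ are countable.

\begin{theorem}\label{t:main}\mbox{}
\begin{enumerate}
\item $\sigma_\ess(H)=\sigma(H)+\sigma_\ess(\omega)$. In particular
$\sigma_\ess(H)=[E_0+m_\infty,+\infty[$ if
$\sigma_\ess(\omega)=[m_\infty,+\infty[$.
\item The Mourre estimate for $H$ and $A$ holds at each point of
$\rr\setminus\tau$. The strict Mourre estimate holds at each point of
$\rr\setminus(\tau\cup\sigma_\pp(H))$.
\item For $h\in\ch_{\rm c}$ the limits
\[
W^\pm(h):=\slim_{t\to\pm\infty}\e^{\i tH}W(h_t)\e^{-\i tH}
\]
exist. They form two regular CCR representations over $\ch_{\rm c}$.
\item There are unitary operators
$\Omega^\pm:\cH_\pp(H)\otimes\G(\ch_{\rm c})\to\cH$ such that
\begin{gather*}
W^\pm(h)=\Omega^\pm(\one\otimes W(h))\Omega^{\pm*},\qquad
h\in\ch_{\rm c},\\
H=\Omega^\pm\big(H_{|\cH_\pp(H)}\otimes\one+
\one\otimes\d\G(\omega)\big)\Omega^{\pm*}.
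\end{gather*}
\end{enumerate}
\end{theorem}

Statement (1) is proved in Subsect.~\ref{ss:hvz}, statement (2) in
Subsect.~\ref{ss:mourre}, and statements (3) and (4) in Sect.~\ref{s:ac}.
We write the proofs for $t\to+\infty$. For $t\to-\infty$ one replaces $t$
by $-t$ and applies Prop.~\ref{p:prop} to $-\omega$. This is allowed
because that proposition uses only (G1) and (G2), which are invariant
under $\omega\mapsto-\omega$.

\section{Commutator estimates}\label{s:comm}
For $R>0$ we write $f^R:=f(\x/R)$ and $\theta^R:=\one_{[R,+\infty[}(\x)$.
We fix $q\in\coinf(\rr)$ with $0\leq q\leq1$ and $q=1$ on $[0,1]$, and we
set $j:=1-q$.

\subsection{One-particle commutators}
\begin{lemma}\label{l:comm}
Let $f\in C^\infty(\rr)$ with $f'\in\coinf(\rr)$. Then $f^R$ preserves
$\cD(\omega)$ and
\[
[\omega,\i f^R]=R^{-1}(f')^Rv+O(R^{-2}),\quad [v,f^R]=O(R^{-1}),\quad
[\omega',f^R]=O(R^{-1}).
\]
\end{lemma}
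\begin{proof}
On $[0,+\infty[$, $f$ differs by a constant from a function in
$\coinf(\rr)$, so we may assume that $f\in\coinf(\rr)$. Let
$G=(z-\x/R)^{-1}$. For $T=\omega,v,\omega'$ we have
$[T,G]=R^{-1}G[T,\x]G$ on $\cS$, hence on $\cD(T)$. In particular
\[
[\omega,\i G]=R^{-1}G^2v+R^{-2}G^2[v,\x]G.
\]
We insert these identities into the Helffer-Sj\"ostrand formula
$f^R=\frac{\i}{2\pi}\int\partial_{\bar z}\tilde f(z)\,G\,
\d z\wedge\d\bar z$, where $\tilde f$ is a compactly supported almost
analytic extension of $f$. The same integral with $G^2$ in place of $G$
equals $(f')^R$.
\end{proof}

If a bounded operator $r$ preserves $\cD(\omega)$ and $[\omega,r]$ is
bounded, then $\d\G(r)$ preserves $\cD$, and by (\ref{e:W2}):
\begin{equation}\label{e:HdG}
[H,\d\G(r)]=\d\G([\omega,r])+\Wick([w,\d\G(r)])\quad\hbox{on }\cD.
\end{equation}

\subsection{Pull-through formula}
For a symbol $z$ we set $F_z:=J\,\Wick(z)-\Wick(z)J$.

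\begin{lemma}\label{l:pull}
Let $u\in\cD$. Then $Ju\in\cD(\omega+H)$ and
\begin{gather}
JHu=(\omega+H)Ju+F_wu,\qquad JH'u=(\omega'+H')Ju+F_{w'}u,\label{e:pull}\\
\|\x^sF_wu\|\leq C\|u\|_d,\qquad
\|j^RF_wu\|+\|j^RF_{w'}u\|\leq o(1)\|u\|_d\quad(R\to\infty).\label{e:F}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{e:J}), $Ju$ lies in the domains of $\omega$, $H_0$ and all $N^k$,
and (\ref{e:pull}) holds. For $r$ bounded we have
$(e_i|rF_z=[a(r^*e_i),\Wick(z)]$. Hence (\ref{e:W1}) and (\ref{e:W3}) give
\[
\|rF_zu\|^2\leq C\sum_i\|(r^*e_i|z\|_\HS^2\,\|u\|_d^2
=C\|r_1z\|_\HS^2\,\|u\|_d^2 .
\]
For the first bound in (\ref{e:F}), take $r=\x^s\one_{[0,n]}(\x)$ and let
$n\to\infty$. For the second, take $r=j^R$, which tends strongly to $0$.
\end{proof}

For $u\in\cH_{\rm b}$ we set $\xi_u(t):=\e^{\i t(\omega+H)}Ju_t$. By
(\ref{e:hoe}) and Lemma \ref{l:pull}, this function is bounded and $C^1$,
and
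\begin{equation}\label{e:xi}
\partial_t\xi_u(t)=-\i\e^{\i t(\omega+H)}F_wu_t,\qquad
\sup_t\|\x^s\e^{-\i t\omega}\partial_t\xi_u(t)\|<\infty.
\end{equation}

\section{Spectral analysis of abstract QFT Hamiltonians}\label{s:spec}
\subsection{Virial theorem}
\begin{definition}
A vector $u\in\cH_{\rm b}$ is {\em slow} if
$\lim_{t\to+\infty}\|\theta^{\epsilon t}Ju_t\|=0$ for all $\epsilon>0$.
\end{definition}
Since $\|\theta^RJu\|^2=(u|\d\G(\theta^R)u)$, this means that the expected
number of bosons in $\x\geq\epsilon t$ tends to $0$. Eigenvectors of $H$
are obviously slow.

\begin{proposition}\label{p:virial}
If $u$ is slow, then
\[
\lim_{T\to+\infty}\frac1T\int_T^{2T}(u_t|H'u_t)\,\d t=0.
\]
In particular $(u|H'u)=0$ for each eigenvector $u$ of $H$.
\end{proposition}
\begin{proof}
Let $a_R:=q^Raq^R$ and $A_R:=\d\G(a_R)$. By (G4), $aq^R=O(R)$. On $\cS$ we
have
\[
[\omega,\i a_R]=q^R\omega'q^R+\big([\omega,\i q^R]aq^R+{\rm h.c.}\big),
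\]
and Lemma \ref{l:comm} gives
$[\omega,\i q^R]aq^R=\theta^RO(1)+O(R^{-1})$. Since also
$1-q^R=\theta^Rj^R$, we obtain
\[
[\omega,\i a_R]-\omega'=\theta^RO(1)+O(1)\theta^R+O(R^{-1}).
\]
Moreover $a_R\x^{-1}\to a\x^{-1}$ strongly, so by (D) we have
$[w,\i A_R]\to w'$ in Hilbert-Schmidt norm. Now (\ref{e:HdG}),
(\ref{e:J}) and (\ref{e:hoe}) show that
\[
\big|(u_t|H'u_t)-\partial_t(u_t|A_Ru_t)\big|\leq C\|\theta^RJu_t\|+o(1),
\qquad |(u_t|A_Ru_t)|\leq CR,
\]
where $o(1)\to0$ when $R\to\infty$, uniformly in $t$. We take
$R=\epsilon T$ and average over $t\in[T,2T]$. On this interval
$\theta^R\leq\theta^{\epsilon t/2}$. Since $u$ is slow,
\[
\limsup_{T\to+\infty}\Big|\frac1T\int_T^{2T}(u_t|H'u_t)\,\d t\Big|
\leq2C\epsilon,
\]
and $C$ does not depend on $\epsilon$.
\end{proof}

\subsection{Removing one boson}
We fix $\lambda\in\rr$ and write
$\Pi_\delta=\one_{[\lambda-\delta,\lambda+\delta]}(H)$. A sequence $(u_n)$
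in $\cD$ is called {\em singular} if it is bounded in each norm
$\|\cdot\|_k$, tends weakly to $0$, and satisfies $(H-\lambda)u_n\to0$.
Singular sequences form a vector space. The next lemma is standard Mourre
theory.

\begin{lemma}\label{l:rho}
i) If $(u_n)$ is singular and $c\leq\tilde\rho_H(\lambda)$ is real, then
$\liminf(u_n|(H'-c)u_n)\geq0$. In particular
$\tilde\rho_H(\lambda)<\infty$ if $\lambda\in\sigma_\ess(H)$.

ii) If $\tilde\rho_H(\lambda)<\infty$, there is an orthonormal sequence
$u_n\in\Ran\Pi_{1/n}$ such that $(u_n|H'u_n)\to\tilde\rho_H(\lambda)$.

iii) $\rho_H(\lambda)\geq\min(0,\tilde\rho_H(\lambda))$, and
$\rho_H(\lambda)=\tilde\rho_H(\lambda)$ if $\lambda\notin\sigma_\pp(H)$.
\end{lemma}
\begin{proof}
i) We may assume that $c<\tilde\rho_H(\lambda)$, so that
$\Pi_\delta(H'-c)\Pi_\delta\geq K$ for some $\delta$ and some compact $K$.
We have $Ku_n\to0$, and $\|u_n-\Pi_\delta u_n\|_d\to0$ by (\ref{e:hoe})
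and (\ref{e:interp}). This proves the inequality. If
$\lambda\in\sigma_\ess(H)$, we apply it to an orthonormal sequence
$u_n\in\Ran\Pi_{1/n}$.

ii) Let $c=\tilde\rho_H(\lambda)+1/n$. The form $H'-c$ cannot be
nonnegative on a closed subspace of finite codimension in
$\Ran\Pi_{1/n}$, since $\Pi_{1/n}(H'-c)\Pi_{1/n}$ would then be bounded
below by a finite rank operator. Hence there is a unit vector
$u_n\in\Ran\Pi_{1/n}$, orthogonal to $u_1,\dots,u_{n-1}$, with
$(u_n|H'u_n)<c$. We conclude by i).

iii) Let $c\leq\tilde\rho_H(\lambda)$ be real, with $c\leq0$ if
$\lambda\in\sigma_\pp(H)$. Suppose that $\rho_H(\lambda)<c'<c$. There are
then unit vectors $u_n\in\Ran\Pi_{1/n}$ with $(u_n|H'u_n)<c'$. Along a
subsequence $u_n\to u$ weakly, where $Hu=\lambda u$, and $(u_n-u)$ is
singular. By i) and Prop.~\ref{p:virial},
\[
c'-c\geq\liminf(u_n|(H'-c)u_n)\geq(u|(H'-c)u)=-c\|u\|^2\geq0,
\]
which is absurd. Therefore $\rho_H(\lambda)\geq c$.
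\end{proof}

\begin{proposition}\label{p:rec}
For all $\lambda\in\rr$:
\begin{equation}\label{e:rec}
\tilde\rho_H(\lambda)\geq\min_{e\in\rr}
\big(\tilde\rho_\omega(e)+\rho_H(\lambda-e)\big).
\end{equation}
\end{proposition}
The minimum exists because the function is lower semicontinuous and equals
$+\infty$ unless $m\leq e\leq\lambda-E_0$.

\begin{proof}
We may assume that $\beta:=\tilde\rho_H(\lambda)$ is finite. Let $(u_n)$
be given by Lemma \ref{l:rho} ii).

{\em Step 1: there is a distant boson.} Fix $R$ and let $r=1-(j^R)^2$. By
(G5), $r\one_{[0,L]}(\omega)$ is compact. The operator
\[
\G(r)\one_{[0,L]}(H_0)=\G\big(r\one_{[0,L]}(\omega)\big)\one_{[0,L]}(H_0)
\]
vanishes on $N>L/m$, so it is compact too. As $\|H_0u_n\|$ is bounded, it
follows that $\G(r)u_n\to0$. The inequality $\d\G(1-r)\geq1-\G(r)$ then
gives $\liminf_n\|j^RJu_n\|\geq1$. After passing to a subsequence, we may
therefore assume that
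\[
\psi_n:=j^nJu_n\quad\hbox{satisfies}\quad\|\psi_n\|\geq\tfrac12,
\]
where $j^n=j(\x/n)$. The sequence $(\psi_n)$ is bounded in each norm
$\|\cdot\|_k$. By Lemmas \ref{l:comm} and \ref{l:pull},
\begin{equation}\label{e:quasi}
(\omega+H-\lambda)\psi_n=
j^nJ(H-\lambda)u_n-j^nF_wu_n+[\omega,j^n]Ju_n\to0.
\end{equation}

{\em Step 2: the first variation.} Let $M_n:=\d\G((j^n)^2)$ and
$\tilde u_n:=M_nu_n$. We claim that $(\tilde u_n)$ is singular. It is
bounded in each norm $\|\cdot\|_k$. It tends weakly to $0$ because
$M_n\to0$ strongly on finite particle vectors. Finally
\[
(H-\lambda)\tilde u_n=M_n(H-\lambda)u_n+[H,M_n]u_n\to0
\]
by (\ref{e:HdG}), since $[\omega,(j^n)^2]=O(n^{-1})$ and
$\|[w,M_n]\|_\HS\to0$.

We apply Lemma \ref{l:rho} i) to $u_n+\sigma\tilde u_n$ for
$\sigma\in\rr$. Since $(u_n|(H'-\beta)u_n)\to0$, we get
\[
\liminf_n\,2\sigma\,{\rm Re}(\tilde u_n|(H'-\beta)u_n)\geq-C\sigma^2 .
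\]
Letting $\sigma\to0^\pm$ shows that
${\rm Re}(\tilde u_n|(H'-\beta)u_n)\to0$. On the other hand, (\ref{e:J})
and Lemmas \ref{l:comm}, \ref{l:pull} give
\[
(\tilde u_n|(H'-\beta)u_n)=(\psi_n|j^nJ(H'-\beta)u_n)
=(\psi_n|(\omega'+H'-\beta)\psi_n)+o(1).
\]
Therefore
\begin{equation}\label{e:EL}
(\psi_n|(\omega'+H')\psi_n)=\beta\|\psi_n\|^2+o(1).
\end{equation}

{\em Step 3: adding the Mourre constants.} Let $c$ be a real number
strictly smaller than the right hand side of (\ref{e:rec}). For each $e$
we can write $c=c'+c''$ with $c'<\tilde\rho_\omega(e)$ and
$c''<\rho_H(\lambda-e)$. Let $I$ be a compact interval such that
$e+E_0-\lambda\geq1$ for $e\in\sigma(\omega)\setminus I$. By a finite
partition of unity, there are real functions $\chi_l\in\coinf(\rr)$ with
$\sum_l\chi_l^2=1$ on $I$, numbers $c_l'+c_l''=c$ and compact operators
$K_l$ on $\ch$ such that
\begin{equation}\label{e:loc}
\chi_l(\omega)(\omega'-c_l')\chi_l(\omega)\geq K_l,\qquad
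\chi_l(\lambda-H)(H'-c_l'')\chi_l(\lambda-H)\geq0.
\end{equation}
Set $\eta_{l,n}:=\chi_l(\omega)\psi_n$ and
$\zeta_{l,n}:=\chi_l(\lambda-H)\psi_n$. The operators $\omega$ and $H$
commute on $\ch\otimes\cH$, and the functions $\chi_l$, $\chi_l^2$ are
Lipschitz. Hence (\ref{e:quasi}) and the choice of $I$ imply that
\[
\eta_{l,n}-\zeta_{l,n}\to0,\qquad
\psi_n-\sum_l\chi_l(\omega)^2\psi_n\to0,\qquad
\psi_n-\sum_l\chi_l(\lambda-H)^2\psi_n\to0.
\]
By (\ref{e:hoe}) and (\ref{e:interp}), the first limit also holds in
$\|\cdot\|_d$. Moreover $K_l\psi_n\to0$, because $\|K_lj^n\|\to0$. Since
$\omega'$ commutes with $\chi_l(\lambda-H)$ and $H'$ commutes with
$\chi_l(\omega)$, we deduce from (\ref{e:loc}) that, up to terms $o(1)$:
\begin{align*}
(\psi_n|\omega'\psi_n)&=\sum_l(\zeta_{l,n}|\omega'\zeta_{l,n})
=\sum_l(\eta_{l,n}|\omega'\eta_{l,n})\geq\sum_lc_l'\|\eta_{l,n}\|^2,\\
(\psi_n|H'\psi_n)&=\sum_l(\eta_{l,n}|H'\eta_{l,n})
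=\sum_l(\zeta_{l,n}|H'\zeta_{l,n})\geq\sum_lc_l''\|\eta_{l,n}\|^2.
\end{align*}
The right hand sides add up to $c\|\psi_n\|^2+o(1)$. By (\ref{e:EL}) and
$\|\psi_n\|\geq\frac12$, we obtain $\beta\geq c$.
\end{proof}

\subsection{HVZ theorem}\label{ss:hvz}
\begin{proof}[Proof of Thm.~\ref{t:main} (1)]
If $\lambda\in\sigma_\ess(H)$, then $\tilde\rho_H(\lambda)<\infty$. By
(\ref{e:rec}) there is $e$ such that $\tilde\rho_\omega(e)$ and
$\rho_H(\lambda-e)$ are finite. Then $e\in\sigma_\ess(\omega)$ and
$\lambda-e\in\sigma(H)$.

The converse is the usual Weyl sequence argument. Let $\mu\in\sigma(H)$,
$e\in\sigma_\ess(\omega)$ and $\delta>0$. Choose a unit vector
$u\in\cH_{\rm b}$ with $\|(H-\mu)u\|\leq\delta$, and an orthonormal
sequence $h_n\in\cD(\omega)$ with $(\omega-e)h_n\to0$. For
$\varphi\in\cD(N)$ we have $a(h_n)\varphi\to0$. Hence
$a^*(h_n)\varphi\to0$ weakly and $\|a^*(h_n)\varphi\|\to\|\varphi\|$. Now
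\[
(H-\mu-e)a^*(h_n)u=a^*(h_n)(H-\mu)u+a^*((\omega-e)h_n)u+[V,a^*(h_n)]u,
\]
and the last two terms tend to $0$, the last one by (\ref{e:W4}). Thus
${\rm dist}(\mu+e,\sigma_\ess(H))\leq\delta$ for all $\delta>0$.
\end{proof}

\subsection{Mourre estimate}\label{ss:mourre}
\begin{proof}[Proof of Thm.~\ref{t:main} (2)]
We show by induction on $n$ that, for $\lambda<E_0+nm$:
\[
\rho_H(\lambda)\geq0,\qquad\hbox{and}\qquad
\tilde\rho_H(\lambda)=0\ \Rightarrow\ \lambda\in\tau.
\]
This is trivial for $n=0$. Assume it for $n$ and let
$\lambda<E_0+(n+1)m$. In (\ref{e:rec}) only $e\geq m$ contribute. For such
$e$ both terms are nonnegative, by (M1) and the induction hypothesis. So
$\tilde\rho_H(\lambda)\geq0$, and $\rho_H(\lambda)\geq0$ by Lemma
\ref{l:rho} iii).

If $\tilde\rho_H(\lambda)=0$, there is $e\geq m$ with
$\tilde\rho_\omega(e)=\rho_H(\lambda-e)=0$. Then $e\in\tau_a(\omega)$. By
Lemma \ref{l:rho} iii) and the induction hypothesis,
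$\lambda-e\in\sigma_\pp(H)\cup\tau$. Hence $\lambda\in\tau$, which
completes the induction.

We have shown that $\tilde\rho_H>0$ outside $\tau$. By Lemma \ref{l:rho}
iii), $\rho_H>0$ outside $\tau\cup\sigma_\pp(H)$.
\end{proof}

\section{Scattering theory for abstract QFT Hamiltonians}\label{s:scat}
\subsection{Asymptotic fields}
Let $\ch_{\rm b}$ be the dense subspace of $\ch_{\rm c}$ formed by the
vectors whose spectral support for $\omega$ is bounded.

\begin{proposition}\label{p:fields}
For $h\in\ch_{\rm c}$ and $u\in\cH_{\rm b}$ the limits
\[
a^{+\sharp}(h)u:=\lim_{t\to+\infty}\e^{\i tH}a^\sharp(h_t)u_t
\]
exist, and $\|a^{+\sharp}(h)u\|\leq C_E\|h\|\|u\|$ for $u\in\cH_E$.
Moreover:

i) $\e^{\i tH}a^{+\sharp}(h)u=a^{+\sharp}(\e^{\i t\omega}h)\e^{\i tH}u$.

ii) $a^+(h)\cH_E\subset\cH_{E-m}$, and
$a^{+*}(h)\cH_{\rm b}\subset\cH_{\rm b}$ if $h\in\ch_{\rm b}$.

iii) For $h\in\ch_{\rm b}$, the operators $a^+(h)$ and $a^{+*}(h)$ are
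formal adjoints and satisfy the canonical commutation relations on
$\cH_{\rm b}$.

iv) $a^+(h)u=0$ if $u$ is an eigenvector of $H$.
\end{proposition}
\begin{proof}
We have $\e^{\i tH}a(h_t)u_t=(h|\xi_u(t)$. By (\ref{e:xi}), and by duality
in the case of $a^*$,
\[
\partial_t\,\e^{\i tH}a^\sharp(h_t)u_t=\i\e^{\i tH}[V,a^\sharp(h_t)]u_t.
\]
By (\ref{e:W4}) and (D), the right hand side is $O(\|\x^{-s}h_t\|)$. For
$h\in\ch_0$ this is $O(t^{-s}+t^{-\mu})$ by (S), so the limits exist. By
(\ref{e:hoe}), $\|a^\sharp(h_t)u_t\|\leq C_E\|h\|\|u\|$, which extends
their existence to all $h\in\ch_{\rm c}$. Property i) follows by shifting
$t$.

To prove ii) we may assume that $h$ has spectral support in $[m,L]$. Let
$u\in\cH_E$. By i), the functions $t\mapsto\e^{\i tH}a^{+\sharp}(h)u$ have
the entire extensions
\[
z\mapsto a^+(\e^{\i\bar z\omega}h)\e^{\i zH}u,\qquad
z\mapsto a^{+*}(\e^{\i z\omega}h)\e^{\i zH}u.
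\]
Taking $z=-\i\sigma$ with $\sigma>0$, we get
\[
\|\e^{\sigma H}a^+(h)u\|\leq C\e^{\sigma(E-m)},\qquad
\|\e^{\sigma H}a^{+*}(h)u\|\leq C\e^{\sigma(E+L)}.
\]
Letting $\sigma\to+\infty$ proves ii).

For iii), we write the commutation relations of the operators
$a^\sharp(h_t)$ as identities between scalar products and pass to the
limit. By ii), they become operator identities on $\cH_{\rm b}$. Finally
(S) implies that $h_t\to0$ weakly. For an eigenvector $u$ this gives
$\|a(h_t)u_t\|=\|a(h_t)u\|\to0$, which is iv).
\end{proof}

\subsection{Wave operators}
Let $\cE$ be the dense subspace of $\cH_\pp(H)\otimes\G(\ch_{\rm c})$
spanned by the vectors $u\otimes a^*(h_1)\cdots a^*(h_n)\Omega$, where $u$
is an eigenvector of $H$, $n\geq0$ and $h_i\in\ch_{\rm b}$. We set
\[
\Omega^+\big(u\otimes a^*(h_1)\cdots a^*(h_n)\Omega\big):=
a^{+*}(h_1)\cdots a^{+*}(h_n)u.
\]
By Prop.~\ref{p:fields} iii) and iv), this prescription preserves scalar
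products. It therefore defines an isometry $\Omega^+$ from
$\cH_\pp(H)\otimes\G(\ch_{\rm c})$ into $\cH$. Prop.~\ref{p:fields} also
gives $\Omega^+\cE\subset\cH_{\rm b}$ and
\begin{gather}
\e^{\i tH}\Omega^+=\Omega^+\big(\e^{\i tH}\otimes\G(\e^{\i t\omega})\big),
\label{e:int1}\\
a^{+\sharp}(h)\Omega^+=\Omega^+(\one\otimes a^\sharp(h))\quad
\hbox{on }\cE.\label{e:int2}
\end{gather}
The last identity holds for $h\in\ch_{\rm b}$, and by continuity for
$h\in\ch_{\rm c}$.

\section{Propagation estimate}\label{s:prop}
The following statement involves only the one-particle Hamiltonian. The
Hilbert space $\cL$ is arbitrary and carries no dynamics. We denote by
$\one_{\rm c}$ the projection onto $\ch_{\rm c}\otimes\cL$.

\begin{proposition}\label{p:prop}
Let $\xi:[1,+\infty[\,\to\ch\otimes\cL$ be bounded and $C^1$, with
\begin{equation}\label{e:source}
\sup_t\|\x^s\e^{-\i t\omega}\partial_t\xi(t)\|<\infty
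\quad\hbox{for some }s>1.
\end{equation}
If $\one_{\rm c}\,\xi(t)\to0$ weakly, then
$\|\theta^{\epsilon t}\e^{-\i t\omega}\xi(t)\|\to0$ for all $\epsilon>0$.
\end{proposition}
\begin{proof}
We write $y=\x/t$, $\psi(t)=\e^{-\i t\omega}\xi(t)$ and
$\nu=\min(2,1+\epsilon_0,s)>1$.

{\em Step 1: the observable.} Fix $c>0$ and a smooth nondecreasing
function $g$ with $g=0$ on $]-\infty,c]$ and $g=1$ on $[2c,+\infty[$. Set
\[
p:=2gg',\qquad k(r):=\int_0^r\sigma p(\sigma)\,\d\sigma,\qquad
b(t):=g(y)\,v\,g(y)-k(y).
\]
The function $p$ is a probability density on $[c,2c]$. Hence $k$ is equal
on $[2c,+\infty[$ to a constant $\kappa\in\,]c,2c[$. The operators $b(t)$
are selfadjoint and uniformly bounded. They preserve $\cD(\omega)$, and
$b(t)=b(t)\theta^{ct}$. In particular
\begin{equation}\label{e:bsmall}
b(t)\x^{-s}=O(t^{-s}),\qquad b(t)\to0\hbox{ strongly}.
\end{equation}

Let ${\bf d}=\partial_t+[\omega,\i\,\cdot\,]$. By Lemma \ref{l:comm},
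${\bf d}f(y)=t^{-1}f'(y)(v-y)+O(t^{-2})$ for $f=g,k$. Omitting the
argument $y$, we obtain
\begin{align*}
{\bf d}b&=t^{-1}\big(g'(v-y)vg+gvg'(v-y)-yp(v-y)\big)+g\dot vg+O(t^{-2})\\
&=t^{-1}(v-y)\,p\,(v-y)+g\dot vg+O(t^{-2}).
\end{align*}
In the second line we commuted $v$ with the functions $g$, $g'$, $yg'$ and
$yp$, each time at a cost $O(t^{-1})$. By (G2), the bounded operator
\[
P(t):=t^{-1}(v-y)\,p\,(v-y)+g\big(\dot v+C_0\x^{-1-\epsilon_0}\big)g
\]
is nonnegative, and ${\bf d}b=P(t)+O(t^{-\nu})$.

{\em Step 2: existence of a limit.} Let
$\hat b(t)=\e^{\i t\omega}b(t)\e^{-\i t\omega}$ and
$\hat P(t)=\e^{\i t\omega}P(t)\e^{-\i t\omega}$. By (\ref{e:source}) and
(\ref{e:bsmall}), $\|\hat b\,\partial_t\xi\|=O(t^{-s})$. Hence for
$\varphi\in\ch\otimes\cL$:
\begin{align*}
\partial_t(\xi|\hat b\,\xi)&=(\xi|\hat P\xi)+O(t^{-\nu}),\\
\partial_t(\varphi|\hat b\,\varphi)&=(\varphi|\hat P\varphi)
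+O(t^{-\nu})\|\varphi\|^2,\\
\partial_t(\varphi|\hat b\,\xi)&=(\varphi|\hat P\xi)
+O(t^{-\nu})\|\varphi\|.
\end{align*}
The first two identities give $\int_1^\infty(\xi|\hat P\xi)\,\d t<\infty$
and $\int_1^\infty(\varphi|\hat P\varphi)\,\d t\leq C\|\varphi\|^2$. We
integrate the third one and apply the Cauchy-Schwarz inequality. Taking
the supremum over $\|\varphi\|=1$, we get for $T'\geq T$:
\[
\|\hat b(T')\xi(T')-\hat b(T)\xi(T)\|\leq
C\Big(\int_T^\infty(\xi|\hat P\xi)\,\d t\Big)^{1/2}+CT^{1-\nu}.
\]
Therefore $\hat b(t)\xi(t)$ converges in norm to some vector $\xi^+$.

{\em Step 3: the limit is zero.} Step 2 applies in particular to constant
functions $\xi$, so $b^+:=\slim\hat b(t)$ exists. This operator is
selfadjoint. By (\ref{e:bsmall}) it vanishes on $h\otimes\cL$ for each
eigenvector $h$ of $\omega$. Hence $b^+=b^+\one_{\rm c}=\one_{\rm c}b^+$,
and for all $\varphi$:
\[
(\varphi|\xi^+)=\lim_{t\to+\infty}(\hat b(t)\varphi|\xi(t))
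=\lim_{t\to+\infty}(b^+\varphi|\one_{\rm c}\,\xi(t))=0.
\]
Thus $\|b(t)\psi(t)\|\to0$.

{\em Step 4: two velocities.} Assume that $2c\leq\epsilon$. Since
$[v,g(y)]=O(t^{-1})$, we have
$\theta^{\epsilon t}b(t)=\theta^{\epsilon t}(v-\kappa)+O(t^{-1})$.
Therefore
\[
\theta^{\epsilon t}(v-\kappa)\psi(t)\to0.
\]
Taking $c=\epsilon/4$ and then $c=\epsilon/2$, we obtain this limit for
two values $\kappa_1<\epsilon/2<\kappa_2$. By subtraction,
$(\kappa_2-\kappa_1)\theta^{\epsilon t}\psi(t)\to0$.
\end{proof}

\section{Asymptotic completeness}\label{s:ac}
\subsection{Asymptotic vacua}
\begin{proposition}\label{p:slow}
If $u\in\cH_{\rm b}$ and $a^+(h)u=0$ for all $h\in\ch_{\rm b}$, then $u$
is slow.
\end{proposition}
\begin{proof}
The function $\xi_u$ is bounded, and $(h|\xi_u(t)\to a^+(h)u=0$ for
$h\in\ch_{\rm b}$. Hence $\one_{\rm c}\,\xi_u(t)\to0$ weakly. By
(\ref{e:xi}), Prop.~\ref{p:prop} applies with $\cL=\cH$. It remains to
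note that
$\|\theta^{\epsilon t}\e^{-\i t\omega}\xi_u(t)\|=
\|\theta^{\epsilon t}Ju_t\|$.
\end{proof}

\subsection{Asymptotic completeness}
\begin{theorem}\label{t:ac}
The operator $\Omega^+$ is unitary.
\end{theorem}
\begin{proof}
Suppose that $\cM:=(\Ran\Omega^+)^\perp$ is not $\{0\}$. By
(\ref{e:int1}), $\cM$ reduces $H$. Let $E_1:=\inf\sigma(H_{|\cM})$. Since
$\cH_\pp(H)\subset\Ran\Omega^+$, the operator $H_{|\cM}$ has no
eigenvalues, so its spectrum in $[E_1,E_1+m/2]$ is uncountable. We choose
a point $\lambda$ of this spectrum outside the countable set
$\tau\cup\sigma_\pp(H)$.

By Thm.~\ref{t:main} (2) there are $c_0>0$ and $0<\delta\leq m/4$ such
that $\Pi_\delta H'\Pi_\delta\geq c_0\Pi_\delta$. Let $u$ be a unit vector
in $\cM\cap\Ran\Pi_\delta$. Then
\begin{equation}\label{e:pos}
(u_t|H'u_t)\geq c_0\quad\hbox{for all }t.
\end{equation}

Let $h\in\ch_{\rm b}$. Since $a^{+*}(h)$ preserves $\Omega^+\cE$, we have
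$a^+(h)u\in\cM$. By Prop.~\ref{p:fields} ii), we also have
$a^+(h)u\in\cH_{E_1-m/4}$. Hence $a^+(h)u=0$, by the definition of $E_1$.
By Prop.~\ref{p:slow} the vector $u$ is slow, and (\ref{e:pos})
contradicts Prop.~\ref{p:virial}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main} (3) and (4)]
The formula for $H$ follows from (\ref{e:int1}) and Thm.~\ref{t:ac}. For
$h\in\ch_{\rm c}$, consider the selfadjoint operators
\[
\phi_t:=\e^{\i tH}\phi(h_t)\e^{-\i tH},\qquad
\phi^+:=\Omega^+(\one\otimes\phi(h))\Omega^{+*}.
\]
The space $\cE$ is dense in $\cD(\one\otimes N)$, so $\Omega^+\cE$ is a
core for $\phi^+$. By Prop.~\ref{p:fields} and (\ref{e:int2}),
$\phi_tu\to\phi^+u$ for $u\in\Omega^+\cE$. On the dense subspace
$(\phi^+\pm\i)\Omega^+\cE$ we have
\[
(\phi_t\pm\i)^{-1}-(\phi^+\pm\i)^{-1}=
(\phi_t\pm\i)^{-1}(\phi^+-\phi_t)(\phi^+\pm\i)^{-1}.
\]
Hence $\phi_t\to\phi^+$ in the strong resolvent sense, which implies that
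$\e^{\i\phi_t}\to\e^{\i\phi^+}$ strongly \cite[Thm.~VIII.21]{RS}. In other
words $W^+(h)$ exists and equals $\Omega^+(\one\otimes W(h))\Omega^{+*}$.
Being unitarily equivalent to a multiple of the Fock representation, $W^+$
is a regular CCR representation.
\end{proof}

\appendix
\section{Appendix}
The following lemma is not used in the proofs above. It shows that
Thm.~\ref{t:main} (2) is the Mourre estimate in the sense of \cite{GP}.
The argument is a condensed form of the one in \cite[Subsect.~7.2]{GP}.

\begin{lemma}\label{l:app}
For $M$ large enough, $\cD(H^M)\cap\cD(A)$ is dense in $\cD(H^M)$, and the
quadratic form $[H,\i A]$ coincides with $H'$ on this subspace.
\end{lemma}
\begin{proof}
By (M1), the bounded operator
$\omega_\epsilon=\omega(1+\epsilon\omega)^{-1}$ is of class $C^1(a)$, with
\[
[\omega_\epsilon,\i a]=
(1+\epsilon\omega)^{-1}\omega'(1+\epsilon\omega)^{-1}.
\]
We integrate this identity along the group $\e^{\i\sigma a}$ and let
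$\epsilon\to0$. We find that $\e^{\i\sigma a}$ preserves $\cD(\omega)$ and
that
$\e^{-\i\sigma a}\omega\e^{\i\sigma a}=\omega+
\int_0^\sigma\e^{-\i ra}\omega'\e^{\i ra}\,\d r$. Similarly, with
$U_\sigma=\e^{\i\sigma A}$, we have
$U_{-\sigma}wU_\sigma=w+\int_0^\sigma U_{-r}w'U_r\,\d r$. Hence $U_\sigma$
preserves $\cD_1:=\cD(H_0)\cap\cD(N^d)$, and by (\ref{e:W2}):
\begin{equation}\label{e:HU}
[H,U_\sigma]=\int_0^\sigma U_{\sigma-r}H'U_r\,\d r\quad\hbox{on }\cD_1.
\end{equation}
Differentiating at $\sigma=0$ gives $[H,\i A]=H'$ as forms on
$\cD_1\cap\cD(A)$.

Let $G=(H-E_0+1)^{-1}$. Choose $p$ such that $G^p\cH\subset\cD_1$, and let
$M\geq2p$. On $\cH_{\rm b}$ we have
\[
[G^M,U_\sigma]=-\sum_{l=1}^MG^l[H,U_\sigma]G^{M+1-l}.
\]
In each term one of the two powers of $G$ is at least $p$. The operator
$H'(N+1)^{-d}$ and its adjoint are bounded, and $U_r$ commutes with $N$.
So (\ref{e:HU}) gives $\|[G^M,U_\sigma]\|\leq C|\sigma|$. Consequently
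$G^M$ preserves $\cD(A)$, and $G^M\cD(A)$ is dense in $\cD(H^M)$.
\end{proof}

\end{document}
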